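\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Hom}{Hom}

\title[On locally rigid Fano complete intersections]{On the classification of locally rigid Fano complete intersections in $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
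Bai, Fu and Manivel classified the locally rigid Fano complete intersections in rational homogeneous varieties. We give a short proof of their theorem, in which no stabilizer and no automorphism group of a complete intersection has to be known. A dimension count leaves only linear sections. Among these, the rigid ones come from gradings of simple Lie algebras or from pencils of skew forms, and the others have moduli for elementary reasons.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. A projective manifold $X$ is {\em locally rigid} when all its small deformations are isomorphic to it. If $X$ is Fano, then $H^2(X,T_X)=0$, and by Kodaira--Spencer theory local rigidity amounts to $H^1(X,T_X)=0$. Bott \cite{B} proved this vanishing for rational homogeneous varieties, and it is natural to ask which of their complete intersections inherit it. Fu and Hwang gave the answer for hyperplane sections of irreducible Hermitian symmetric spaces in \cite{FH} (Proposition 8.4). The purpose of this paper is to simplify the proof of the general answer, which is due to Bai, Fu and Manivel.

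\begin{theorem}[\cite{BFM}, Theorem 1.1]\label{t.main}
Let $G$ be a simple group, and let $X\subset G/P$ be a smooth complete intersection of ample divisors $D_1,\dots,D_r$, with $K_{G/P}^*(-\sum_iD_i)$ ample. Then $X$ is locally rigid exactly when it is, up to isomorphism,
\begin{itemize}
\item[(i)] a projective space or a quadric;
\item[(ii)] a general hyperplane section of one of
$$\Gr(2,n),\ \Gr(3,6),\ \Gr(3,7),\ \Gr(3,8),\ \BS_5,\ \BS_6,\ \BS_7,$$
$$\Gr_\omega(2,6),\ \Lag(3,6),\ F_4/P_4,\ E_6/P_1,\ E_7/P_7;$$
\item[(iii)] a general divisor of bidegree $(1,1)$ in $\BP(T_{\BP^2})$;
\item[(iv)] a general linear section of $\Gr(2,2k+1)$, $k\ge2$, of codimension $2$;
\item[(v)] a general linear section of $\BS_5$ of codimension $2$ or $3$; or
\item[(vi)] a general linear section of $\Gr(2,5)$ of codimension $3$ or $4$.
\end{itemize}
\end{theorem}

Simple roots are numbered as in \cite{Bo}. We write $\BS_n=D_n/P_n$ for the spinor variety, $\Gr_\omega(2,2\ell)=C_\ell/P_2$ and $\Lag(3,6)=C_3/P_3$. Linear sections refer to the minimal equivariant embedding.

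The method of \cite{BFM} is to find $\chi(T_X)$, using a vanishing theorem of Merkulov and Schwachh\"ofer \cite{MS}, and then $h^0(T_X)$ case by case. The second step draws on \`Ela\v{s}vili's table of generic stabilizers \cite{E}, on the stabilizers computed by Sato--Kimura \cite{SK} and Vinberg \cite{V}, on the automorphism groups of linear sections of $\Gr(2,n)$ \cite{PV}, and on the classification of quintic del Pezzo manifolds.

We use none of these results, and we never compute $h^0(T_X)$. In Section 2, the required vanishing is read off from the list of dominant roots, and a count of quadrics rules out equations of higher degree. What remains is to decide whether $G$ has an open orbit in certain Grassmannians. Section 3 does this directly: open orbits are produced by a tangent space argument, and excluded by restricting an invariant polynomial to lines or planes. Apart from standard projective geometry, we rely on the theorems of Bott, Kodaira--Nakano and Kobayashi--Ochiai, on the description of $H^0(T_{G/P})$, on dimensions given by Weyl's formula, and on the existence of a few classical invariants.

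Several ingredients have an earlier source. The Koszul computation, the inequality \eqref{e.count} and the open orbit criterion are those of \cite{BFM}; we prove them again. Lemma \ref{l.vanish} is a case of Theorem B in \cite{MS}. Our proof of it starts like an argument of Jansou \cite{J}, and ends with the contact structure, which serves a similar purpose in \cite{BP}. Lemma \ref{l.Dynkin} is Vinberg's classical lemma \cite{V}. That it accounts for most of the list was pointed out in the introduction of \cite{BFM} (see also \cite{M}); here this explanation becomes part of the proof. Lemma \ref{l.odd} goes back to Kronecker. Finally, the roots of the Pfaffian on a pencil appear in \cite{BFM} (Remark 3.7), and the binary quartics and plane cubics of Proposition \ref{p.moduli} appear in the work of Bhargava and Ho \cite{BH}; see also \cite{L} for moduli of codimension two sections.

\begin{remark}\label{r.adm}
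As in \cite{BFM}, we first enlarge the ambient variety when it is one of the ample divisors
\begin{equation}\label{e.div}
\begin{array}{ll}
\Q^n\subset\BP^{n+1}\ (n\ge3), & \BP(T_{\BP^m})\subset\BP^m\times\BP^m\ (m\ge2),\\[2pt]
\Gr_\omega(2,2\ell)\subset\Gr(2,2\ell)\ (\ell\ge3),\quad & F_4/P_4\subset E_6/P_1.
\end{array}
\end{equation}
In each case restriction identifies the Picard groups and the ample cones, and it is onto on sections of ample line bundles by Borel--Weil. Hence $X$ is a complete intersection in the larger variety, and adjunction preserves the ampleness hypothesis. The theorem is obvious in $\BP^1$ and $\BP^2$. So we may assume that the ambient variety $Y$ is {\em admissible}, by which we mean one of the following:
\begin{itemize}
\item $Y=G/P$ with $G$ simple, $\dim Y\ge3$, and $Y$ is not isomorphic to one of the divisors in \eqref{e.div};
\item $Y=\BP^m\times\BP^m$ with $m\ge2$, and $G={\rm SL}_{m+1}\times{\rm SL}_{m+1}$.
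\end{itemize}
In the second case we only need to treat $r\ge2$.
\end{remark}

\section{Reduction to linear sections}

Let $Y=G/P$ be admissible. We take $G$ simply connected, with Lie algebra $\fg$. By \cite{D} we can choose $G$ so that $H^0(Y,T_Y)=\fg$, and this does not affect its simplicity.

Let $B\subset P$ be the Borel subgroup of the negative roots. Denote by $\alpha_i$ the simple roots, by $\omega_i$ the fundamental weights, and by $\Delta$ the set of marked nodes defining $P$. The line bundles on $Y$ are the $L^\lambda$, for $\lambda=\sum_{i\in\Delta}\lambda_i\omega_i$. Such a bundle is ample when all $\lambda_i>0$. It has sections only when all $\lambda_i\ge0$; it is then globally generated, and $H^0(Y,L^\lambda)$ is the irreducible module $V_\lambda$. We write $\sO(1)$ for the bundle with all $\lambda_i=1$, and put
$$V=H^0(Y,\sO(1)),\qquad N=\dim V.$$

\subsection{Deformations}

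\begin{lemma}\label{l.vanish}
For every ample line bundle $L$ on $Y$, we have $H^1(Y,T_Y\otimes L^*)=0$.
\end{lemma}

\begin{proof}
If $Y$ is $\BP^n$ or $\BP^m\times\BP^m$, use the Euler sequence: no line bundle on $Y$ has a nonzero $H^1$, and $H^2(Y,L^*)=0$. So assume that $G$ is simple and that $Y$ is not a projective space. Write $L=L^\lambda$.

Pulling back to $G/B$ does not change cohomology. There $T_Y\otimes L^*$ is filtered by the line bundles $L^{\beta-\lambda}$, where $\beta$ runs over the roots of $\fg/\fp$. We may assume that $H^1(L^{\beta-\lambda})\ne0$ for some $\beta$. By Bott's theorem, this group is $V_\mu$ for a dominant weight of the form
$$\mu=s_i(\beta-\lambda)-\alpha_i,$$
where $s_i$ is a simple reflection. Thus $\lambda+\mu\in\beta+\mathbb Z\alpha_i$. We move to the middle of the root string by setting
$$\sigma=\lambda+\mu-k\alpha_i,\qquad k=\lfloor(\lambda_i+\mu_i)/2\rfloor .$$
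Here subscripts on $\lambda,\mu,\sigma$ denote coordinates in the basis of fundamental weights. Since $\sigma_i\in\{0,1\}$, the weight $\sigma$ occurs in the nonzero $\mathfrak{sl}_2$-module $\bigoplus_t\fg_{\beta+t\alpha_i}$. Moreover
\begin{equation}\label{e.sigma}
\sigma_j\ge\lambda_j+kc_{ij}\quad\text{for }j\ne i,\qquad\text{where }c_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle\ge0 .
\end{equation}
So $\sigma$ is dominant. It is nonzero, obviously if $k=0$ and by \eqref{e.sigma} if $k>0$. Hence it is one of the dominant roots:
$$\begin{array}{c|c|c|c|c|c|c}
A_\ell & B_\ell\ (\ell\ge3),\,G_2 & C_\ell & D_\ell,\,E_6 & E_7 & E_8 & F_4\\ \hline
\omega_1+\omega_\ell & \omega_1,\ \omega_2 & 2\omega_1,\ \omega_2 & \omega_2 & \omega_1 & \omega_8 & \omega_1,\ \omega_4
\end{array}$$

Suppose $k>0$. Then $\sigma_j\ge c_{ij}$ at every neighbour $j$ of $i$. Up to symmetry, this happens only for $i=1$ in types $A_2,B_\ell,C_\ell,D_\ell,G_2$, for $i=2$ in types $A_3,C_2$, and for $i=3$ in type $B_3$. Each time $\sigma_j=c_{ij}$ for all $j\ne i$, so \eqref{e.sigma} forces $\Delta=\{i\}$. Then $Y$ is a projective space or a quadric, which is excluded.

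So $k=0$ and $\sigma=\lambda+\mu$. If $\mu\ne0$, then $\sigma$ is not fundamental, and $Y$ is again a projective space. Therefore $\mu=0$, $\beta=\lambda-\alpha_i$, and $\lambda$ is a dominant root. As $Y$ is not in \eqref{e.div}, the table shows that $\lambda$ is the highest root and is a fundamental weight. It must be $\omega_i$, because $\lambda-\alpha_i$ is a root and $\lambda+\alpha_i$ is not. Thus only one graded piece has a nonzero $H^1$, and that group is $V_0=\C$.

The highest root defines the contact sequence $0\to H\to T_Y\to L\to0$, and we have just shown that $h^1(H\otimes L^*)\le1$. This sequence does not split. Otherwise it would split equivariantly, $G$ being reductive, and the line $\fg_\lambda\subset\fg/\fp$ would be $P$-stable; but $[\fg_{-\alpha_i},\fg_\lambda]=\fg_\beta$. So the first map in the exact sequence
$$H^0(\sO_Y)\to H^1(H\otimes L^*)\to H^1(T_Y\otimes L^*)\to H^1(\sO_Y)=0$$
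is nonzero, hence onto, and the lemma follows.
\end{proof}

From now on $X\subset Y$ is a smooth complete intersection with equations $f_i\in H^0(Y,L_i)$, $1\le i\le r$, where the $L_i$ and $K_Y^*\otimes L_1^*\otimes\dots\otimes L_r^*$ are ample.

\begin{proposition}\label{p.def}
{\rm (a)} If $A$ is a globally generated line bundle on $Y$, then
$$H^0(X,A)=H^0(Y,A)\big/\textstyle\sum_if_iH^0(Y,A\otimes L_i^*).$$

{\rm (b)} $X$ is locally rigid if and only if the map
$$\fg\to\textstyle\bigoplus_iH^0(X,L_i),\qquad\xi\mapsto(\xi f_i|_X)_i,$$
is surjective.
\end{proposition}

\begin{proof}
The ideal sheaf $I_X$ is resolved by the Koszul complex, with terms $\mathcal K_p=\wedge^p(\bigoplus_iL_i^*)$, $p\ge1$. Each $K_Y^*\otimes\mathcal K_p$ is a sum of ample line bundles. Kodaira's theorem gives $H^q(A\otimes\mathcal K_p)=0$ for $q\ge1$, whence (a).

Since $T_Y=\Omega_Y^{\dim Y-1}\otimes K_Y^*$, Nakano's theorem gives $H^q(T_Y\otimes\mathcal K_p)=0$ for $q\ge2$. Also $H^1(T_Y\otimes\mathcal K_1)=0$ by Lemma \ref{l.vanish}. Hence $H^1$ and $H^2$ of $T_Y\otimes I_X$ vanish. So $\fg$ maps onto $H^0(T_Y|_X)$, and $H^1(T_Y|_X)=H^1(T_Y)=0$. The normal sequence now identifies $H^1(X,T_X)$ with the cokernel of the map in (b).
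\end{proof}

By (a), $X$ is connected and
$$M:=h^0(X,\sO(1))=N-s,\qquad\text{where }s=\sharp\{i\mid L_i=\sO(1)\}.$$
Recall that two line bundles with nonzero sections on an irreducible projective variety satisfy
\begin{equation}\label{e.Hopf}
h^0(A\otimes A')\ge h^0(A)+h^0(A')-1 .
\end{equation}
In particular $h^0(X,L_i)\ge M$. Since $1\le r\le N-1$, local rigidity of $X$ implies
\begin{equation}\label{e.count}
\dim\fg\ \ge\ \sum_ih^0(X,L_i)\ \ge\ rM\ \ge\ r(N-r)\ \ge\ N-1 .
\end{equation}

\begin{corollary}\label{c.Pn}
If $Y=\BP^n$ and $X$ is locally rigid, then $X$ is a projective space or a quadric.
\end{corollary}

\begin{proof}
Suppose not. After removing the linear equations we still have $n\ge3$, since the degrees add up to at most $n$. By Proposition \ref{p.def}(a), the sum $\sum_ih^0(X,L_i)$ is at least $\binom{n+3}3-1$ if $r=1$, and at least $r\big(\binom{n+2}2-r\big)\ge n^2+3n-2$ if $r\ge2$. Both numbers exceed $\dim\fg=n^2+2n$.
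\end{proof}

\subsection{The dimension count}

In Table 1, $\iota$ is the index, so that $K_Y^*=\sO(\iota)$. The last four columns will be explained in Section 3.

{\small
$$\begin{array}{|l|c|c|c||c|c|c|c|}
\hline
Y & \dim\fg & N & \iota & r=1 & 2 & 3 & 4\\ \hline
\Gr(2,5) & 24 & 10 & 5 & D_5 & E_6 & E_7 & E_8\\
\Gr(2,n),\ n=6,7 & n^2-1 & \binom n2 & n & D_n & E_{n+1} & & \\[2pt]
\Gr(2,n),\ n\ge8 & n^2-1 & \binom n2 & n & D_n & * & & \\[2pt]
\Gr(3,n),\ n=6,7,8 & n^2-1 & \binom n3 & n & E_n & & & \\
\Lag(3,6) & 21 & 14 & 4 & F_4 & & & \\
\BS_5 & 45 & 16 & 8 & E_6 & E_7 & E_8 & \\
\BS_6 & 66 & 32 & 10 & E_7 & * & & \\
\BS_7 & 91 & 64 & 12 & E_8 & & & \\
E_6/P_1 & 78 & 27 & 12 & E_7 & E_8 & * & \\
E_7/P_7 & 133 & 56 & 18 & E_8 & * & & \\
V=\fg\text{ fundamental} & N & \ge14 & <N/2 & * & & & \\
\BP^2\times\BP^2 & 16 & 9 & 3 & A_5 & E_6 & & \\
\BP^m\times\BP^m,\ m\ge3 & 2N-2 & (m+1)^2 & m+1 & A_{2m+1} & * & & \\ \hline
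\end{array}$$}
\begin{center}Table 1: the remaining ambient varieties\end{center}

\begin{lemma}\label{l.table}
If $N\le\dim\fg+1$ and $Y$ is not a projective space, then $Y$ appears in Table 1.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. The dimensions of the fundamental modules are given in \cite{Bo} (Chapter VIII, Table 2). Those of dimension at most $\dim\fg+1$ are the adjoint ones and, up to symmetry, the following:
$$\begin{array}{ll}
A_\ell:\ \omega_1,\ \omega_2,\ \omega_3\ (5\le\ell\le7); & B_\ell:\ \omega_1,\ \omega_\ell\ (\ell\le6);\\
C_\ell:\ \omega_1,\ \omega_2,\ \omega_3\ (\ell=3); & D_\ell:\ \omega_1,\ \omega_\ell\ (\ell\le7);\\
E_6,\,G_2:\ \omega_1;\qquad E_7:\ \omega_7;\qquad & F_4:\ \omega_4.
\end{array}$$
We discard projective spaces, the divisors \eqref{e.div}, and $B_\ell/P_\ell=\BS_{\ell+1}$, for which $H^0(T_Y)\ne\fg$. This proves the lemma when $\Delta$ is a single node.

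Suppose that $\Delta$ contains two nodes $i<j$. By \eqref{e.Hopf} we have $N\ge\dim V_{\omega_i+\omega_j}$, and both $V_{\omega_i}$ and $V_{\omega_j}$ have dimension less than $\dim\fg$. Outside type $A$, Weyl's formula gives the following values of $\dim V_{\omega_i+\omega_j}$ for the pairs allowed by the list:
$$B_\ell:\ \ell\,2^{\ell+1};\qquad C_\ell:\ \tfrac83\ell(\ell^2-1),\ \text{and }70,\ 126\text{ if }\ell=3;$$
$$D_\ell:\ (2\ell-1)2^{\ell-1},\ \tbinom{2\ell}{\ell-1};\qquad E_6:\ 650 .$$
All exceed $\dim\fg+1$. For ${\rm SL}_n$ the value is $\frac{j-i+1}{n+1}\binom{n+1}i\binom{n+1}{j+1}$, which is at least $n(n+1)$ unless $(i,j)=(1,n-1)$. So $Y=\BP(T_{\BP^{n-1}})$, which is not admissible.
\end{proof}

\begin{proposition}\label{p.linear}
Let $Y$ be in Table 1, with $r\ge2$ if $Y$ is a product. If $X$ is locally rigid, then it is a linear section of $Y$.
\end{proposition}

\begin{proof}
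Suppose $L_1\ne\sO(1)$, so that $M\ge N-r+1$.

If $Y=\BP^m\times\BP^m$, then $\sO(1,0)$ and $\sO(0,1)$ each have $m+1$ sections on $X$, by Proposition \ref{p.def}(a). So $h^0(X,L_1)>M$ by \eqref{e.Hopf}, and \eqref{e.count} gives $\dim\fg>r(N-r+1)\ge2N-2$, which is false.

Otherwise $Y$ has Picard number one and is neither a projective space nor a quadric, so $\iota<\dim Y$ by \cite{KO}. As $r+1<\iota$, we get $\dim X\ge3$, and in particular $M\ge4$.

We now use Castelnuovo's count of quadrics. For a closed subset $Z$ spanning $\BP^{e-1}$, let $q(Z)$ be the dimension of the space of quadratic forms restricted to $Z$. Then $q(Z)\ge e$. If $Z$ is irreducible of positive dimension, a general hyperplane section $Z'$ spans its hyperplane, and the multiples of the equation of that hyperplane show that $q(Z)\ge e+q(Z')$. By Bertini's theorem we can apply this three times, starting from $X$. We obtain
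$$h^0(X,L_1)\ge h^0(X,\sO(2))\ge M+(M-1)+(M-2)+(M-3).$$
Hence, by \eqref{e.count},
$$\dim\fg\ge4M-6+(r-1)M\ge4(M+r-1)-6\ge4N-6 .$$
But $\dim\fg<3N\le4N-6$ throughout Table 1.
\end{proof}

\section{Rigidity of linear sections}

Let $Y$ be in Table 1, and let $X$ be a smooth linear section of codimension $r<\iota$, whose equations span $W\in\Gr(r,V)$. We have $H^0(X,\sO(1))=V/W$, so the map of Proposition \ref{p.def}(b) is the differential $\fg\to\Hom(W,V/W)$ of the orbit map. Therefore
\begin{equation}\label{e.open}
X\text{ is locally rigid}\iff G\cdot W\text{ is open in }\Gr(r,V).
\end{equation}
This requires $r(N-r)\le\dim\fg$. Since $\iota\le N/2$, the left side increases with $r$, and the values of $r<\iota$ that satisfy the inequality are those with a nonempty cell in Table 1.

\subsection{Open orbits}

Let $\Gamma_r$ be the Dynkin diagram of $\fg$ together with a chain of $r$ new nodes, the first of which is joined by a simple edge to each node of $\Delta$. When $\Gamma_r$ is a Dynkin diagram, Table 1 gives its type. The other nonempty cells carry a star.

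\begin{lemma}\label{l.Dynkin}
If $\Gamma_r$ is a Dynkin diagram, then $G$ has an open orbit in $\Gr(r,V)$.
\end{lemma}

\begin{proof}
Let $\fs$ be the simple Lie algebra of type $\Gamma_r$, graded by the coefficient of the simple root $\alpha$ at the first new node. Then $\fs_0=\fg\oplus\mathfrak{gl}_r$. The $\fs_0$-module $\fs_{-1}$ is irreducible of highest weight $-\alpha$, so it is $V\otimes\C^r$.

The elements of $\fs_{-1}$ are nilpotent, and $\fs$ has finitely many nilpotent orbits. One of these orbits therefore contains a dense open subset of $\fs_{-1}$. At a point $x$ of that subset, comparing tangent spaces gives $\fs_{-1}\subset[\fs,x]$. Taking components of degree $-1$, we find $\fs_{-1}=[\fs_0,x]$. So $G\times{\rm GL}_r$ has an open orbit in $V\otimes\C^r$, which proves the claim.
\end{proof}

\begin{lemma}\label{l.odd}
If $\dim U=2k+1\ge5$, then ${\rm SL}(U)$ has an open orbit in $\Gr(2,\wedge^2U)$.
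\end{lemma}

\begin{proof}
Choose a basis $a_1,\dots,a_k,b_0,\dots,b_k$ of $U$, put $a_0=a_{k+1}=0$, and let
$$w=\sum_{i=1}^ka_i\wedge b_{i-1},\qquad w'=\sum_{i=1}^ka_i\wedge b_i .$$
Scalars act trivially on the Grassmannian, so it suffices to show that $\xi\mapsto(\xi w,\xi w')$ maps $\mathfrak{gl}(U)$ onto $(\wedge^2U)^2$. Dually, let $p,q$ be skew forms on $U$ with $p(\xi w)=q(\xi w')$ for all $\xi$. Taking for $\xi$ the maps that kill all basis vectors but one, we get
$$p(a_{i+1},\cdot)=q(a_i,\cdot)\ \ (0\le i\le k),\qquad p(b_{j-1},\cdot)=q(b_j,\cdot)\ \ (1\le j\le k).$$
Computing $q(a_i,a_j)$, $q(b_i,b_j)$ and $q(a_i,b_j)$ in two ways gives
\begin{gather*}
p(a_{i+1},a_j)=p(a_i,a_{j+1}),\qquad p(b_{i-1},b_j)=p(b_i,b_{j-1}),\\
p(a_{i+1},b_j)=p(a_i,b_{j-1}).
\end{gather*}
Thus $p(a_i,a_j)$ and $p(b_i,b_j)$ depend only on $i+j$. Being both symmetric and skew, they vanish. Also $p(a_i,b_j)$, for $0\le i\le k+1$ and $0\le j\le k$, depends only on $i-j$. Every value of $i-j$ is reached with $i=0$ or $i=k+1$, where $a_i=0$. So $p=0$. The kernel of the skew form $q$ then contains a hyperplane, so $q=0$.
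\end{proof}

\subsection{Sections with moduli}

\begin{lemma}\label{l.pencil}
If $V$ carries an irreducible $G$-invariant form $F$ of degree $d\ge4$, then $G$ has no open orbit in $\Gr(2,V)$.
\end{lemma}

\begin{proof}
Otherwise $G\times{\rm GL}_2$ has a dense orbit in $\Hom(\C^2,V)$. All the binary forms $F\circ\phi$, for $\phi\in\Hom(\C^2,V)$, then lie in the closure of a single ${\rm GL}_2$-orbit. Such a closure contains at most one orbit of dimension $4$.

A general plane section of the hypersurface $F=0$ is a reduced irreducible curve of degree $d$. A general line meets this curve in $d$ distinct points, and a general tangent line in exactly $d-1\ge3$. The two resulting binary forms are not equivalent. Each has at least three distinct roots, hence an orbit of dimension $4$. This is a contradiction.
\end{proof}

We will use two classical facts (see for example \cite{LM}). For $\BS_6$ and $E_7/P_7$, the module $V$ is symplectic and has a nonzero invariant quartic. For $E_6/P_1$, it is the space of Hermitian $3\times3$ matrices over the complex octonions, and $G$ preserves the determinant.

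\begin{proposition}\label{p.moduli}
In the starred cases of Table 1, $G$ has no open orbit in $\Gr(r,V)$, except when $Y=\Gr(2,n)$ with $n$ odd.
\end{proposition}

\begin{proof}
If $r=1$, then $V=\fg$. Every adjoint orbit has codimension at least ${\rm rk}\,\fg\ge2$, so there is no open orbit in $\BP(\fg)$.

If $r=2$, we apply Lemma \ref{l.pencil}. For $\BP^m\times\BP^m$ we take the determinant, for $\Gr(2,n)$ with $n$ even the Pfaffian, and for $\BS_6$ and $E_7/P_7$ the quartic. The first two are well known to be irreducible. So is the quartic: its factors are invariant since $G$ is connected and semisimple, and an irreducible symplectic module has no invariant of degree $1$ or $2$.

If $r=3$, then $Y=E_6/P_1$. The determinant cuts a plane cubic on a general $\BP(W)$. Now $V$ contains the complex symmetric matrices, and
$$\det\begin{pmatrix}tx&z&y\\ z&ty&x\\ y&x&tz\end{pmatrix}=(t^3+2)xyz-t(x^3+y^3+z^3).$$
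As $t$ varies we obtain the whole Hesse pencil. So the $j$-invariant of the cubic is a nonconstant $G$-invariant rational function on $\Gr(3,V)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Projective spaces and quadrics are homogeneous, hence locally rigid. By Remark \ref{r.adm}, Corollary \ref{c.Pn}, inequality \eqref{e.count}, Lemma \ref{l.table} and Proposition \ref{p.linear}, any other locally rigid $X$ is a linear section of a variety $Y$ of Table 1, with $r\ge2$ if $Y$ is a product. By \eqref{e.open}, such a section is locally rigid exactly when $\Gr(r,V)$ has an open orbit and $W$ belongs to it. In that case $X$ is the general section of codimension $r$.

By Lemmas \ref{l.Dynkin} and \ref{l.odd} and Proposition \ref{p.moduli}, an open orbit exists exactly for the following pairs:
\begin{itemize}
\item $r=1$ and $Y=\Gr(2,n)$, $\Gr(3,6)$, $\Gr(3,7)$, $\Gr(3,8)$, $\Lag(3,6)$, $\BS_5$, $\BS_6$, $\BS_7$, $E_6/P_1$ or $E_7/P_7$;
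\item $r=2$ and $Y=\Gr(2,2k+1)$; $r=2,3$ and $Y=\BS_5$; $r=3,4$ and $Y=\Gr(2,5)$;
\item $r=2$ and $Y=\BP^2\times\BP^2$, $\Gr(2,6)$ or $E_6/P_1$.
\end{itemize}
It remains to rename the last three. Let $Z\subset Y$ be the hyperplane section in \eqref{e.div}, namely $\BP(T_{\BP^2})$, $\Gr_\omega(2,6)$ or $F_4/P_4$. It is locally rigid, so by \eqref{e.open} its equation $f$ has an open orbit in $\BP(V)$. The open orbit in $\Gr(2,V)$ therefore contains a pencil through $f$, and so it contains the general such pencil. Hence the general codimension $2$ section of $Y$ is the general hyperplane section of $Z$. Since the smooth hyperplane sections of $\Gr(2,n)$ for $n\le4$ fall under (i), we have obtained precisely the list (i)--(vi). \qed

\end{document}
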